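\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\def\oM{\overline{\mathcal{M}}}
\def\cM{{\mathcal{M}}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\qed{{\hfill $\Diamond$}}
\def\one{{\bf 1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sdim}{sdim}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Cohomological field theories and the full cohomology of the moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every cohomology class on the moduli space of stable curves is shown to be the push-forward, along a forgetful map, of a value of a finite dimensional Cohomological Field Theory (CohFT) with unit. Hence a class vanishes exactly when the associated universal equation holds in all CohFTs. No push-forward is needed for classes which vanish on the divisor of irreducible nodal curves. In genus at least 2, these are precisely the values of CohFTs supported in finitely many genera.
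\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Moduli of curves}
A pair $(g,n)$ is {\em stable} if $2g-2+n>0$. The moduli stacks $\oM_{g,n}$ of stable curves are related by forgetful maps
$$p:\oM_{g,n+m}\to \oM_{g,n}$$
and by gluing maps
$$q:\oM_{g-1,n+2}\to\oM_{g,n}\,,\qquad r:\oM_{g_1,n_1+1}\times\oM_{g_2,n_2+1}\to\oM_{g_1+g_2,n_1+n_2}\,.$$
Coefficients are in $\Q$ unless $\C$ is indicated. Tensors on $\Z_2$-graded spaces obey the Koszul sign rule, and the signs it imposes are not displayed.

\subsection{Cohomological field theories}
Let $V$ be a finite dimensional $\Z_2$-graded vector space over $\Q$ or $\C$, with an even, graded-symmetric, nondegenerate form $\eta$. Following \cite{KM}, a {\em CohFT} on $V$ is a collection of even linear maps
$$\Omega_{g,n}:V^{\otimes n}\to H^*(\oM_{g,n})\,,$$
one for each stable pair, with two properties.
\begin{enumerate}
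\item[(i)] $\Omega_{g,n}$ is $S_n$-equivariant.
\item[(ii)] $q^*\Omega_{g,n}$ and $r^*\Omega_{g,n}$ are obtained from $\Omega_{g-1,n+2}$ and $\Omega_{g_1,n_1+1}\otimes\Omega_{g_2,n_2+1}$ respectively by inserting the bi-vector $\eta^{-1}$ at the glued markings.
\end{enumerate}
An even vector $\one\in V$ is a {\em unit} if
\begin{enumerate}
\item[(iii)] $\Omega_{g,n+1}(v_1,\dots,v_n,\one)=p^*\Omega_{g,n}(v_1,\dots,v_n)$ and $\Omega_{0,3}(v_1,v_2,\one)=\eta(v_1,v_2)$.
\end{enumerate}
The classes in the image of $\Omega_{g,n}$ are the {\em values} of $\Omega$. These are the definitions used in \cite{PZ}.

\subsection{Earlier work}
By Teleman's classification \cite{Tel}, the values of semisimple CohFTs with unit are tautological. The cohomology of $\oM_{g,n}$ is in general larger: it contains classes of odd degree and non-tautological algebraic classes \cite{GP}. How much of it do CohFTs see?

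Call a class {\em minimal} if it is killed by all the pull-backs $q^*$ and $r^*$. Pandharipande and Zvonkine \cite{PZ} proved that a minimal class in $H^k(\oM_{g,n},\C)$ with $k\equiv n \bmod 2$ is a value of a CohFT with unit. The holomorphic $11$-form on $\oM_{1,11}$ then gave the first such theory with a non-tautological value. Dotsenko, Shadrin, Vaintrob, and Vallette \cite[Theorem 2.33]{DSVV} extended the construction to other Frobenius algebras, still for minimal classes. Minimality is very restrictive. In genus 0, and in even degree in genus 1, only multiples of the point class are minimal, see Petersen's appendix to \cite{PZ}.

\subsection{Results}
Our main result places no condition on the class.

\begin{theorem}\label{main}
For every stable pair $(g,n)$, there exist a CohFT with unit $\Omega$, defined over $\Q$, and an integer $m$ for which
$$p_*\circ\Omega_{g,n+m}:V^{\otimes(n+m)}\to H^*(\oM_{g,n})$$
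is surjective.
\end{theorem}

The statement over $\C$ follows by extension of scalars. The classes $p_*\Omega_{g,n+m}$ are the Taylor coefficients of the shifted theory
$$\sum_{m\geq 0}\frac{1}{m!}\,p_*\Omega_{g,n+m}(v_1,\dots,v_n,t,\dots,t)\,,$$
which underlies big quantum cohomology.

A relation $z=0$ in $H^*(\oM_{g,n})$ imposes on every CohFT the {\em universal equation}
\begin{equation}\label{univ}
\int_{\oM_{g,n+m}}p^*z\cdot\Omega_{g,n+m}=0\quad\text{for all } m\geq 0\,.
\end{equation}
The WDVV equation is the first example. Theorem \ref{main} and Poincar\'e duality give the converse.

\begin{corollary}
A class $z\in H^*(\oM_{g,n},\C)$ is zero if and only if \eqref{univ} holds for all CohFTs with unit.
\end{corollary}

Semisimple theories do not suffice here even for tautological $z$, since the pairing on the tautological cohomology of $\oM_{2,20}$ is degenerate \cite{PT}.

Our second result concerns the case $m=0$.

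\begin{theorem}\label{second}
Let $\gamma\in H^k(\oM_{g,n},\C)$, with $k$ even if $n=0$.
\begin{enumerate}
\item[{\em (a)}] If $q^*\gamma=0$, then $\gamma$ is a value of a CohFT with unit which vanishes in all genera greater than $\max(g,1)$.
\item[{\em (b)}] If $g\geq 2$ and $\gamma$ is a value of a CohFT which vanishes in all sufficiently large genera, then $q^*\gamma=0$.
\end{enumerate}
\end{theorem}

The restriction for $n=0$ is forced by the evenness of $\Omega_{g,0}$. Part (a) contains the theorem of \cite{PZ}, and removes from it the parity condition and all the conditions $r^*\gamma=0$. It applies to all classes in genus 0, to all odd classes in genus 1, and, for $n\geq1$, to the whole ideal $\lambda_g\cdot H^*(\oM_{g,n},\C)$. The theories of \cite{PZ} vanish in large genus, and part (b) shows that the remaining hypothesis is optimal for such theories when $g\geq 2$.

We do not determine the values of theories which are nonzero in infinitely many genera. We also do not estimate $m$ or $\dim V$ in Theorem \ref{main}.

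\subsection{Methods}
Theorem \ref{second} is proven in Section \ref{s1} by a version of the universal construction of \cite{BHMV}. The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item[$\bullet$] In Section \ref{s2}, all classes are realized by a CohFT with coefficients in an Artinian ring $R$. The argument is an explicit form of the correspondence between graphs and invariants of tensors \cite{Kon,DM}.
\item[$\bullet$] In Section \ref{s3}, the elements of $R$ are represented by functions of odd variables which behave as constants times powers of a single function $f$. We use a lemma of Gabber \cite{MS}.
\item[$\bullet$] In Section \ref{s4}, the odd variables become insertions at new markings, and the powers of $f$ are produced by the dilaton equation. We work with the light markings of \cite{Has,LM}. The obstructions vanish by an argument of the kind used in representation stability \cite{CEF}.
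\end{enumerate}

\section{Theories of bounded genus}\label{s1}

\subsection{Adding a unit}
The following lemma allows us to ignore axiom (iii) in all constructions.

\begin{lemma}\label{unit}
Every CohFT $\Omega$ on $V$ is the restriction of a CohFT with unit $\Omega^+$ on a space $V^+\supset V$. If $\Omega$ vanishes in a genus $h\geq2$, so does $\Omega^+$.
\end{lemma}

\paragraph{Proof.}
Let $V^+$ be the orthogonal sum of $V$ and a plane spanned by even isotropic vectors $a,d$ with $\eta(a,d)=1$. An input in genus $h$ consisting of $v_1,\dots,v_l\in V$ and any number of copies of $a$ has {\em type} $(h,l)$. On such an input, define $\Omega^+$ to be
\begin{enumerate}
\item[$\bullet$] $p^*\Omega_{h,l}(v_1,\dots,v_l)$ if the type is stable,
\item[$\bullet$] $\eta(v_1,v_2)$ in type $(0,2)$, and the superdimension $\sdim V^+$ in type $(1,0)$,
\item[$\bullet$] $0$ in types $(0,0)$ and $(0,1)$.
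\end{enumerate}
Set $\Omega^+_{0,l}(d,a,\dots,a)=1$. Up to permutation, all other evaluations containing $d$ are zero. Axioms (i) and (iii) are clear.

Consider axiom (ii) for an input without $d$. For $q$, it is the axiom for $\Omega$ in stable type, and it reads $\sdim V^+=\sdim V+2$ in type $(1,0)$. For $r$, assign a type to each component without counting the node. A component of type $(0,0)$ must receive $d$ at the node, and so inserts $a$ on the other component. If neither component has type $(0,0)$, only the part of the bi-vector in $V\otimes V$ contributes. A component of type $(0,1)$ then passes its vector to the other component. In both cases the component in question is contracted when the copies of $a$ are forgotten, so the axiom holds. In all other cases both components remain stable, and we use the axiom for $\Omega$.

For an input containing $d$, both sides of (ii) vanish unless the genus is $0$ and all the other vectors are $a$. Then both sides equal $1$. \qed

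\subsection{Proof of Theorem \ref{second}(a)}
We work over $\C$. Let $u_1,\dots,u_n$ be symbols, where $u_1$ has the parity of $k$ and the others are even. Then $\gamma$ defines an even linear form on $H_*(\oM_{g,n})\otimes u_1\otimes\cdots\otimes u_n$. Let
$$\widetilde V=\bigoplus_{h,I}\widetilde V_{h,I}\,,\qquad \widetilde V_{h,I}=H_*(\oM_{h,I\sqcup\{*\}})\otimes\bigotimes_{i\in I}u_i\,,$$
where $0\leq h\leq g$, $I\subset\{1,\dots,n\}$, and $(h,I)\neq(0,\emptyset)$. By convention, $\oM_{0,2}$ is a point which acts as the identity for gluing. In particular, $u_i\in\widetilde V_{0,\{i\}}$.

Let $z\in H_*(\oM_{h,l})$ and $x_j\in\widetilde V_{h_j,I_j}$ for $1\leq j\leq l$. Glue the marking $*$ of $x_j$ to the marking $j$ of $z$. If $h+\sum h_j=g$ and $\{1,\dots,n\}$ is the disjoint union of the $I_j$, let $\langle z;x_1,\dots,x_l\rangle$ be the value of $\gamma$ on the result. Otherwise let the bracket be $0$. The case $(h,l)=(0,2)$ defines an even graded-symmetric form $\eta$ on $\widetilde V$.

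For $z\in H_*(\oM_{h,l+1})$, gluing at the first $l$ markings only gives a vector $z(x_1,\dots,x_l)\in\widetilde V$. It is taken to be zero if the $I_j$ overlap or the genus exceeds $g$. We have
$$\langle z;x_1,\dots,x_l,y\rangle=\eta\big(z(x_1,\dots,x_l),y\big)\,.$$
Hence the brackets descend to $V=\widetilde V/\ker\eta$. Define $\Omega$ on $V$ by
$$\int_z\Omega_{h,l}(x_1,\dots,x_l)=\langle z;x_1,\dots,x_l\rangle\,.$$

Axiom (i) is clear. On a cycle $z_1\times z_2$, both sides of axiom (ii) for $r$ equal $\eta(z_1(\cdots),z_2(\cdots))$. On a cycle $z\in H_*(\oM_{h,l+2})$, the pull-back side of axiom (ii) for $q$ vanishes because $q^*\gamma=0$. The other side is, up to sign, the supertrace of
$$y\mapsto z(x_1,\dots,x_l,y)\,.$$
Since $(h,l+2)$ is stable, this operator strictly increases the sum of the genus and $|I|$. It is therefore nilpotent, and its supertrace is zero.

So $\Omega$ is a CohFT. It vanishes in genus greater than $g$, and $\Omega_{g,n}(u_1,\dots,u_n)=\gamma$. We conclude by Lemma \ref{unit}. \qed

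\subsection{Proof of Theorem \ref{second}(b)}
Fix homogeneous $v_1,\dots,v_n\in V$ and $z\in H_*(\oM_{g-1,n+2})$. Define $T:V\to V$ by
$$\eta(Tx,y)=\int_z\Omega_{g-1,n+2}(v_1,\dots,v_n,x,y)\,.$$
By axiom (ii), $\eta(T^sx,y)$ is, up to sign, the integral of a value of $\Omega$ over a chain of $s$ copies of $z$. The chain has genus $s(g-1)$, so $T$ is nilpotent. The integral of $q^*\Omega_{g,n}(v_1,\dots,v_n)$ over $z$ is, up to sign, the supertrace of $T$, and hence is zero. \qed

\section{Nilpotent coefficients}\label{s2}

Let $R$ be a commutative $\Q$-algebra, placed in even degree, and let $(V,\eta)$ be defined over $\Q$. A {\em CohFT over $R$} is a collection of even maps
$$\Phi_{h,l}:V^{\otimes l}\to H^*(\oM_{h,l})\otimes R$$
satisfying (i) and (ii).

\begin{proposition}\label{artin}
Let $(g,n)$ be stable with $n\geq1$. There exist a finite dimensional local $\Q$-algebra $R$ with residue field $\Q$ and a CohFT $\Phi$ over $R$ such that the classes
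$$\lambda\big(\Phi_{g,n}(v)\big)\,,\qquad v\in V^{\otimes n},\ \lambda\in R^*,$$
span $H^*(\oM_{g,n})$. Here $R^*$ is the dual vector space of $R$.
\end{proposition}

\paragraph{Proof.}
Let $U=U_0\oplus U_1$ have dimension $(1|2)$ and carry an even, graded-symmetric, nondegenerate form. Write the dual bi-vector as $\kappa_0+\kappa_1$ with $\kappa_i\in U_i\otimes U_i$. By rescaling the form on $U_1$, we obtain a graded-symmetric form $\beta$ with
$$\beta(\kappa_0)=\beta(\kappa_1)=1\,.$$
Let $N=3g-3+n$, and let $V$ be the orthogonal sum of copies $U^{(1)},\dots,U^{(n+N)}$ of $U$. Vectors of $U^{(i)}$ have {\em color} $i$. Let
$$F=\bigoplus_{(h,l)\text{ stable}}\big(H_*(\oM_{h,l})\otimes V^{\otimes l}\big)_{S_l}\,.$$
We write its generators as $\langle z;v_1,\dots,v_l\rangle$ and give them weight $2h-2+l$.

Let $F_0$ be the even part of $F$, and interpret odd brackets as zero. Define $R$ as the quotient of $\Sym F_0$ by all elements of weight greater than $2g-2+n$ and by the relations
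\begin{align}
\langle q_*z;\mathbf v\rangle&=\sum_{j,k}\eta^{jk}\langle z;\mathbf v,e_j,e_k\rangle\,,\label{relq}\\
\langle r_*(z_1\times z_2);\mathbf v_1,\mathbf v_2\rangle&=\sum_{j,k}\eta^{jk}\langle z_1;\mathbf v_1,e_j\rangle\langle z_2;e_k,\mathbf v_2\rangle\,,\label{relr}
\end{align}
where $\eta^{-1}=\sum\eta^{jk}e_j\otimes e_k$. Then $\int_z\Phi(\mathbf v)=\langle z;\mathbf v\rangle$ defines a CohFT over $R$.

Consider a product of even brackets in which every vector has a single color. Call it {\em admissible} if each color $i\leq n$ occurs once, each other color occurs twice or not at all, and joining equal colors yields a connected stable graph $\Gamma$ of genus $g$. The number $e$ of edges of $\Gamma$ is at most $N$. Define a linear map
$$\Psi:\Sym F_0\to H_*(\oM_{g,n})\otimes U^{(1)}\otimes\cdots\otimes U^{(n)}$$
as follows. On inadmissible products, $\Psi$ is zero. On an admissible product, glue the homology classes according to $\Gamma$, apply $\beta$ to the two vectors on each edge, and multiply by
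$$\frac{(N-e)!}{2^{b_1(\Gamma)}\,N!}\,.$$

We claim that $\Psi$ descends to $R$. Admissible products have weight $2g-2+n$. Relations of odd total parity are trivial, so multiply an even relation \eqref{relq} or \eqref{relr} by a product of brackets. If the left side is inadmissible, so is every term on the right. If the left side is admissible with $e$ edges, the admissible terms on the right are those in which the new edge has one of the $N-e$ unused colors. This count cancels the change in $(N-e)!$. In \eqref{relr}, the Betti number $b_1$ is unchanged, and exactly one of $\kappa_0,\kappa_1$ leaves both brackets even. In \eqref{relq}, $b_1$ increases by one, and both $\kappa_0$ and $\kappa_1$ contribute. The claim follows.

Let $z\in H_*(\oM_{g,n})$ be nonzero of pure parity. As $n\geq1$, we can choose nonzero homogeneous $v_i\in U^{(i)}$ for which $\langle z;v_1,\dots,v_n\rangle$ is even. Its image under $\Psi$ is $z\otimes v_1\otimes\cdots\otimes v_n$, so the bracket is nonzero in $R$. The proposition follows by duality. \qed

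\section{Odd variables}\label{s3}

\subsection{Grassmann algebras}
A {\em Grassmann algebra} $\Lambda=\bigoplus\Lambda^i$ is an exterior algebra over $\Q$ on finitely many generators of degree 1. The goal of this section is the following statement.

\begin{proposition}\label{const}
Let $R$ be a finite dimensional local commutative $\Q$-algebra with residue field $\Q$, and let $k\geq1$. There exist a Grassmann algebra $\Lambda$, an even integer $c>0$, and linear maps
$$R\to\Lambda^{cj}\,,\qquad u\mapsto[u]_j\qquad(j\geq1)\,,$$
such that $u\mapsto[u]_k$ is injective and, with $f=[1]_1$,
\begin{equation}\label{consteq}
[u]_i\,[u']_j=[uu']_{i+j}\,,\qquad f\,D[u]_j=j\,[u]_j\,Df
\end{equation}
for every derivation $D$ from the even part of $\Lambda$ to a module.
\end{proposition}

We deduce it from an auxiliary embedding result, for which we include a full proof.

\begin{proposition}\label{embed}
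Let $C=\bigoplus_{j=0}^kC_j$ be a finite dimensional commutative graded algebra generated by $C_1$ over $C_0=\Q$. There is an injective homomorphism from $C$ to a Grassmann algebra which sends $C_j$ into $\Lambda^{cj}$ for some even $c>0$.
\end{proposition}

The starting point is the algebra $T=\Q[t_1,\dots,t_s]/(t_1^{k_1+1},\dots,t_s^{k_s+1})$, which embeds by
\begin{equation}\label{box}
t_i\mapsto\sum_{j=1}^{k_i}\theta_{ij}\theta'_{ij}\,.
\end{equation}
Since $T$ is self-injective, this embedding splits as a map of $T$-modules.

\subsection{Cubes}
Fix $d\geq1$. A {\em cube} with labels in a finite set $L$ consists of objects $M_J$, for $J\subset\{1,\dots,d\}$, and maps
$$\partial_{j,l}:M_J\to M_{J\cup j}\qquad(j\notin J,\ l\in L)\,,$$
such that maps in different directions $j$ commute. The objects will be sets or vector spaces. Finite sets $Y_j^0,Y_j^1$ with maps $\partial_{j,l}:Y_j^0\to Y_j^1$ define a {\em product cube}
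$$Y_J=\prod_{j\notin J}Y_j^0\times\prod_{j\in J}Y_j^1\,.$$

Let $Q$ be a finite set and $L=Q\times\{1,2,3\}$. A cube of vector spaces with labels in $L$ will be regarded as a cube with labels in $Q$ by means of
\begin{equation}\label{xdef}
x_{j,a}=\partial_{j,(a,1)}-\partial_{j,(a,2)}-\partial_{j,(a,3)}\,.
\end{equation}

\begin{lemma}\label{cube}
Every cube $M$ of finite dimensional $\Q$-vector spaces with labels in $Q$ is a direct summand of $\Q[D]$, for a subcube $D$ of a product cube with labels in $L$.
\end{lemma}

The use of group homology in Step 1 below is in the spirit of \cite{Goo}. Steps 2 and 3 were suggested by the use of right-angled groups in \cite{Gai,HW}.

\paragraph{Proof.}
{\em Step 1: from vector spaces to sets.} Cubes of vector spaces with labels in $Q$ are the representations of an acyclic quiver with relations, so their category has finite global dimension.

A cube $K$ in this category is injective if there are maps $h_{j,a}:K_{J\cup j}\to K_J$ which satisfy $x_{j,b}h_{j,a}=\delta_{ab}$ and commute with $x_{i,b}$ for $i\neq j$. Indeed, the faces $K^0$ and $K^1$, where $d\notin J$ and $d\in J$, are injective by induction on $d$. The maps $h_{d,a}$ split $K$ as
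$$(K'\to0)\ \oplus\ \big((K^1)^Q\to K^1\big)\,,$$
with $K'$ a summand of $K^0$. These two cubes are the images of injectives under the right adjoints of the exact face functors.

Now let
$$N_J=\bigoplus_{J'\supset J}M_{J'}\otimes(\Q^Q\oplus\Q^Q)^{\otimes(J'- J)}\,.$$
For $j\notin J$, define three families of maps $N_J\to N_{J\cup j}$. The map $x_{j,a}$ is induced from $M$ on the summands with $j\notin J'$, and is zero on the others. The maps $y_{j,a}$ and $z_{j,a}$ apply the coordinate functions of $\Q^Q\oplus\Q^Q$ to the factor $j$ on the summands with $j\in J'$, and are zero on the others. Make $N$ a cube with labels in $L$ by
$$\partial_{j,(a,1)}=x_{j,a}+y_{j,a}+z_{j,a}\,,\qquad\partial_{j,(a,2)}=y_{j,a}\,,\qquad\partial_{j,(a,3)}=z_{j,a}\,.$$
This agrees with \eqref{xdef}, and $M$ is a direct summand of $N$ as a cube with labels in $Q$.

Let $\iota_{j,a},\iota'_{j,a}:N_{J\cup j}\to N_J$ insert in the factor $j$ the basis vectors dual to $y_{j,a},z_{j,a}$. They commute with all the maps in other directions. Let $F,F'$ be functors on vector spaces with $F(0)=F'(0)=0$. The only $\partial_{j,l}$ which kills neither $\iota_{j,a}$ nor $\iota'_{j,a}$ is $\partial_{j,(a,1)}$, and it is a left inverse of both. So the maps
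$$h_{j,a}=F(\iota_{j,a})\otimes F'(\iota'_{j,a})$$
show that $(F\otimes F')(N)$, with the operators \eqref{xdef}, is injective.

Let $I\subset\Q[N]$ be the augmentation ideal of the group algebra of the additive group, taken at each vertex of the cube. We have shown that $I^{\otimes s}$ and $N^{\otimes s}$ are injective for $s\geq2$, and hence so is $\wedge^sN$. The reduced bar complex
$$\cdots\to I^{\otimes3}\to I^{\otimes2}\to I$$
computes the rational homology of the additive group. For a $\Q$-vector space, this homology is naturally $\wedge^sN$ in degree $s$. Let $B_s\subset Z_s\subset I^{\otimes s}$ be the boundaries and cycles. For $i,s\geq1$, we obtain
$$\Ext^i(M,B_s)\cong\Ext^{i+1}(M,Z_{s+1})\cong\Ext^{i+1}(M,B_{s+1})\,.$$
By finiteness of the global dimension, $\Ext^1(M,B_1)=0$. So the inclusion of $M$ in $N=I/B_1$ lifts to $I$. The natural maps $\Q[N]\to N\to M$ give a left inverse. Hence $M$ is a direct summand of $\Q[N]$.

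\medskip
\noindent{\em Step 2: finite sets.} Let $N'\subset N_\emptyset$ be finite, and let $X=N'\times L^d$ with coordinates $(\alpha,l_1,\dots,l_d)$. Let $H_j$ be a cyclic group acting simply transitively on the coordinate $l_j$. Let $H'_j$ be the group of all permutations of the pairs $(\alpha,l_j)$ which preserve $\partial_{j,l_j}\alpha$. Then
\begin{equation}\label{comm}
\text{for $i\neq j$, the groups $H_i$ and $H'_i$ commute with $H_j$ and fix $l_j$.}
\end{equation}
Let $G_J$ be generated by the $H'_j$ for $j\in J$ and the $H_j$ for $j\notin J$. By \eqref{comm}, the sets $X/G_J$ form a cube, where $\partial_{j,l}$ applies the element of $H_j$ which changes $l_j$ to $l$. There is a morphism of cubes
$$X/G_J\to N_J\,,\qquad(\alpha,l_1,\dots,l_d)\mapsto\Big(\prod_{j\in J}\partial_{j,l_j}\Big)\alpha\,.$$

In the direct limit over $N'$, this morphism is bijective. Each $\partial_{j,l}$ has a right inverse, $\iota_{j,a}$ or $\iota'_{j,a}$, commuting with the other directions. This gives surjectivity, and also
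$$\ker\prod_{j\in J}\partial_{j,l_j}=\sum_{j\in J}\ker\partial_{j,l_j}\,.$$
Given two points with the same image, we can first move one by $G_J$ until all the $l_j$ agree, since every $\partial_{j,l}$ is onto. Their coordinates $\alpha$ then differ by a sum of elements of the spaces $\ker\partial_{j,l_j}$ with $j\in J$, and adding such an element is a move in $H'_j$. This proves injectivity.

Since $M$ is finitely presented, the map $M\to\Q[N]$ lifts to $\Q[X/G_\bullet]$ for large $N'$. So $M$ is a direct summand of $\Q[X/G_\bullet]$.

\medskip
\noindent{\em Step 3: products.} Let $\mathcal H$ be the list of the $2d$ groups $H_j,H'_j$. Map each $H\in\mathcal H$ to $\prod_{\Sigma\subset\mathcal H}\mathrm{Aut}(X)$ by its given action on the factors with $H\in\Sigma$, and trivially on the others. Let $G$ be the finite group generated by the images, and $G(\Sigma)$ the subgroup generated by the members of $\Sigma$. The map $(g_{\Sigma'})\mapsto(g_{\Sigma'\cap\Sigma})$ retracts $G$ onto $G(\Sigma)$ and kills the other generators. Therefore
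\begin{equation}\label{inter}
G(\Sigma)\cap G(\Sigma')=G(\Sigma\cap\Sigma')\,.
\end{equation}

The group $G$ acts on $X$ through the factor $\mathcal H$, and it acts freely on $\widetilde X=X\times G$. Property \eqref{comm} still holds. With $G_J$ now taken inside $G$, the sets $D_J=\widetilde X/G_J$ form a cube as before. The projection $\Q[D]\to\Q[X/G_\bullet]$ is split by averaging over the second factor of $\widetilde X$, so $M$ is a direct summand of $\Q[D]$. Set
$$Y_j^0=\widetilde X/G(\mathcal H-H'_j)\,,\qquad Y_j^1=\widetilde X/G(\mathcal H-H_j)\,.$$
By \eqref{comm}, the same rule defines maps $\partial_{j,l}:Y_j^0\to Y_j^1$, and the projections $D_J\to Y_J$ form a morphism of cubes. It is injective by \eqref{inter} and the freeness of the action. \qed

\subsection{Monomials}
For a cube of vector spaces $M$, we view $\partial_{j,l}$ as an operator on $\bigoplus_JM_J$ which is zero on the summands with $j\in J$.

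\begin{lemma}\label{mono}
Let $D$ be a subcube of a product cube. There exist a Grassmann algebra $\Lambda$ and elements $\xi_{j,l}\in\Lambda$ of a common positive even degree such that $\bigoplus_J\Q[D_J]$, with the operators $\partial_{j,l}$, is a direct summand of $\Lambda$, with the operators of multiplication by $\xi_{j,l}$.
\end{lemma}

\paragraph{Proof.}
View $D$ as a subset of $Y=\prod_j(Y_j^0\sqcup Y_j^1)$, which we may assume nonempty. An {\em edge} is a pair $(v,w)\in Y_j^0\times Y_j^1$ with $w=\partial_{j,l}v$ for some $l$. It acts on a point $y\in D$ by changing $y_j$ to $w$ if $y_j=v$, and by zero otherwise. Each $\partial_{j,l}$ is a sum of edges. Order the factors of $Y$ by $v<w$ for the edges $(v,w)$. Then $D$ is upward closed in the product order.

Consider the following functions $\mu:Y\to\Z$.
\begin{enumerate}
\item[(1)] For each $v\in Y_j^0$, the indicator function of $y_j\neq v$.
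\item[(2)] For each $w\in Y_j^1$, the indicator function of $y_j=w$.
\item[(3)] For each $y'\in Y-D$, the function $\#\{j:y_j\not\leq y'_j\}-1$.
\item[(4)] The function $c\,(1+\#\{j:y_j\in Y_j^1\})$ minus the sum of all the functions above, where $c$ is large.
\end{enumerate}
All are nonnegative on $D$, and together they separate points. Each is a sum of nondecreasing functions of single coordinates. So an edge $e$ increases $\mu$ by an amount $\mu(e)\geq0$ which depends only on $e$, and $\sum_\mu\mu(e)=c$.

Let $T$ be the polynomial ring in variables $t_\mu$ modulo the powers $t_\mu^{1+\max_Y\mu}$. Send a point $y\in D$ to the nonzero monomial $t^y=\prod t_\mu^{\mu(y)}$, and an edge $e=(v,w)$ in direction $j$ to $t^e=\prod t_\mu^{\mu(e)}$. If $y_j=v$, then $t^et^y=t^{e(y)}$. If $y_j\neq v$, then $t^et^y=0$ by (1).

Conversely, suppose $t^e$ divides $t^y$. Then $y_j=w$ by (2). Let $y'\in Y$ be obtained by changing $y_j$ to $v$. All the numbers $\mu(y')$ are nonnegative, so $y'\in D$ by (3). Hence the span of the monomials other than the $t^y$ is also invariant. So $\Q[D]$ is a direct summand of $T$, and we conclude by \eqref{box}. \qed

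\begin{lemma}\label{summand}
Let $M=\bigoplus_{i=0}^dM^i$ be a finite dimensional graded module over a Grassmann algebra $\Lambda$. There is a homomorphism $\Lambda\to\Lambda'$ of Grassmann algebras, sending the generators to elements of a common odd degree, for which $M$ is a direct summand of the $\Lambda$-module $\Lambda'$.
\end{lemma}

\paragraph{Proof.}
Let $\theta_a$, $a\in Q$, be the generators of $\Lambda$. The spaces $M_J=M^{|J|}$ and the maps
$$x_{j,a}=(-1)^{\#\{i\in J\,:\,i<j\}}\,\theta_a$$
form a cube. By Lemmas \ref{cube} and \ref{mono}, $\widetilde M=\bigoplus M_J$ is a direct summand of a Grassmann algebra $\Lambda''$, with $x_{j,a}$ acting by elements $\xi_{j,a}$ of a common even degree. Let $\Lambda'=\Lambda(\vartheta_1,\dots,\vartheta_d)\otimes\Lambda''$, and send $\theta_a$ to $\sum_j\vartheta_j\xi_{j,a}$. Then $\Lambda(\vartheta)\otimes\widetilde M$ is a direct summand of $\Lambda'$. Write $\vartheta_J$ for the ordered product, and $u_J$ for the copy in $M_J$ of $u\in M^{|J|}$. The maps
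$$u\mapsto i!\sum_{|J|=i}\vartheta_J\otimes u_J\quad(u\in M^i)\,,\qquad\vartheta_{J'}\otimes u_J\mapsto\delta_{JJ'}\frac{(d-|J|)!}{d!}\,u$$
are $\Lambda$-linear, and their composition is the identity of $M$. \qed

\subsection{Proof of Proposition \ref{embed}}
Write $C=P/I$ with $P=\Sym C_1$. We claim that for each $s\geq0$ there exist a homomorphism $P\to\Lambda$, sending $C_1$ into a single positive even degree, and elements $f_1,\dots,f_s\in\Lambda$ annihilated by $I$, such that
$$C\to\Lambda/I\Lambda\,,\qquad u\mapsto uf_1\cdots f_s$$
is injective.

For $s=0$, note that $C$ is a quotient of an algebra $T$ as in \eqref{box}, and reduce the split injection $T\to\Lambda$ modulo $I$. To pass from $s$ to $s+1$, apply Lemma \ref{summand} to $M=\Lambda/I\Lambda$, and let $f_{s+1}\in\Lambda'$ be the image of $1\in M$. Since $M$ is a direct summand and $IM=0$, the map $M\to\Lambda'/I\Lambda'$ is injective. The claim follows.

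Take $s=k$. Multiply each homogeneous component of each $f_i$ by a nonconstant monomial in its own set of new odd variables, so that all the products have the same even degree. Let $f$ be their sum. Then $If=0$. For $0\neq u\in C$, the product of $u$ with some choice of components of $f_1,\dots,f_k$ is nonzero, so $uf^k\neq0$. The required embedding is $u\mapsto uf^j$ on $C_j$. \qed

\subsection{Proof of Proposition \ref{const}}
Gabber's lemma \cite[Lemma 2.5]{MS} states that $R$ is contained in a finite dimensional commutative $\Q$-algebra $R'$ such that $du=0$ in $\Omega^1_{R'/\Q}$ for all $u\in R$. Let
$$C=\Q\oplus tR'[t]\,,$$
graded by the power of $t$. It is generated in degree 1, and $C[t^{-1}]=R'[t,t^{-1}]$. For $u\in R$, the form $t\,d(ut)-ut\,dt$ vanishes after inverting $t$. As $R$ is finite dimensional, a single power $t^s$ kills all these forms in $\Omega^1_{C/\Q}$. By the Leibniz rule,
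$$d(ut^i)=i\,ut^{i-1}dt\qquad\text{for }u\in R,\ i\geq s+2\,.$$
Embed $C/C_{>k(s+2)}$ in a Grassmann algebra by Proposition \ref{embed}, and let $[u]_j$ be the image of $ut^{j(s+2)}$. Then \eqref{consteq} holds, and $u\mapsto[u]_k$ is injective. \qed

\section{Construction of $\Omega$}\label{s4}

\subsection{Light markings}
For finite sets $A$ and $S$, let $\oM_{h,A|S}$ be Hassett's space \cite{Has} of genus $h$ curves with {\em heavy} markings $A$ of weight 1 and {\em light} markings $S$ of very small weight. Light markings may coincide with one another. We write
$$\chi=2h-2+|A|$$
and assume $\chi>0$. We use the following standard facts, see \cite{Has,LM} and \cite[Theorem 1.1]{Ul}.
\begin{enumerate}
\item[$\bullet$] The stack $\oM_{h,A|S}$ is smooth and proper of dimension $3h-3+|A|+|S|$.
\item[$\bullet$] The singular curves form a normal crossing divisor. It is covered by gluing maps of types $q$ and $r$, in which the glued markings are heavy. All factors have $\chi>0$, except for {\em Losev--Manin factors} $\oM_{0,2|S'}$ with $S'\neq\emptyset$.
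\item[$\bullet$] The map $p_x:\oM_{h,A|S}\to\oM_{h,A|S-x}$ forgetting $x\in S$ is the universal curve.
\item[$\bullet$] Contracting the rational tails without heavy markings defines a birational morphism $\oM_{h,A\sqcup S}\to\oM_{h,A|S}$.
\end{enumerate}

\subsection{Extension from the boundary}
Fix $h$ and $A$. Let $X_S=\oM_{h,A|S}$, and let $U_S\subset X_S$ be the locus of nonsingular curves. Let $\xi_\Gamma:X_\Gamma\to X_S$ be the gluing map of a one-edge graph $\Gamma$. Denote by
$$Z^k(S)\subset\bigoplus_\Gamma H^k(X_\Gamma)$$
the space of collections which are invariant under graph automorphisms and agree after pull-back to the spaces of two-edge graphs. There is a restriction map $\xi^*:H^k(X_S)\to Z^k(S)$.

For a one-edge graph $\Gamma$ of $X_{S-x}$, let $\Gamma_v$ be obtained by adding $x$ at the vertex $v$. For $\beta\in Z^k(S)$, set
\begin{equation}\label{push}
(p_{x*}\beta)_\Gamma=\sum_vp_{x*}\beta_{\Gamma_v}\,.
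\end{equation}

\begin{lemma}\label{extend}
Suppose $2\dim X_S-k<|S|$. Let $\beta\in Z^k(S)$ and $\pi_x\in H^{k-2}(X_{S-x})$, for $x\in S$, satisfy
$$\xi^*\pi_x=p_{x*}\beta\,,\qquad p_{y*}\pi_x=p_{x*}\pi_y\quad(x\neq y)\,.$$
There is a unique $\alpha\in H^k(X_S)$ with $\xi^*\alpha=\beta$ and $p_{x*}\alpha=\pi_x$ for all $x$.
\end{lemma}

\paragraph{Proof.}
The space $U_S$ is a fiber power of the universal curve over $\cM_{h,A}$ with the heavy sections removed. Let $u$ be the projection of this punctured curve. The logarithmic dualizing sheaf has degree $\chi$ and is trivialized along the heavy sections. Its Chern class therefore gives a morphism $\Q\to Ru_!\Q[2]$ of trace $\chi\neq0$. Dually,
$$Ru_*\Q=\Q\oplus\mathcal K\,,$$
with $\mathcal K$ in degrees at least 1. By the K\"unneth formula,
$$H^i(U_S)=\bigoplus_{T\subset S}H^i(\cM_{h,A},\mathcal K^{\otimes T})\,,$$
and $p_x^*$ is the inclusion of the summands with $x\notin T$. For $i<|S|$, the summand $T=S$ vanishes. Hence
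\begin{equation}\label{simplex}
\bigoplus_{\{x,y\}}H^i(U_{S-x-y})\to\bigoplus_xH^i(U_{S-x})\to H^i(U_S)\to0
\end{equation}
is exact: on the summand $T$, it is the end of the augmented chain complex of the simplex on $S-T$. The Poincar\'e dual of \eqref{simplex} is an exact sequence of mixed Hodge structures. By hypothesis, this applies to $H^k_c(U_S)$ and $H^{k+1}_c(U_S)$.

By Deligne's spectral sequence for a proper hypercover \cite[Section 8]{Del}, $Z^k(S)$ is the weight $k$ part of $H^k(X_S-U_S)$, and $H^{k-1}(X_S-U_S)$ has weights less than $k$. We obtain an exact sequence
\begin{equation}\label{weight}
0\to\Gr^W_kH^k_c(U_S)\to H^k(X_S)\xrightarrow{\ \xi^*}Z^k(S)\to\Gr^W_kH^{k+1}_c(U_S)\,.
\end{equation}
Since $p_x$ is a map of pairs $(X_S,U_S)\to(X_{S-x},U_{S-x})$, the dual of $p_x^*$ is a morphism from \eqref{weight} to the sequence for $S-x$ and $k-2$. The pull-back of the universal curve to $X_\Gamma$ is reduced, with normalization $\bigsqcup_vX_{\Gamma_v}$. So, by flat base change, the morphism is given by \eqref{push} on the term $Z^k(S)$.

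The image of $\beta$ in the last term of \eqref{weight} is killed by every $p_{x*}$, because $p_{x*}\beta=\xi^*\pi_x$. It vanishes by \eqref{simplex}. So $\beta=\xi^*\alpha'$ for some $\alpha'$. The differences $\pi_x-p_{x*}\alpha'$ lie in $\Gr^W_{k-2}H^{k-2}_c(U_{S-x})$ and have compatible push-forwards. By \eqref{simplex}, they are the push-forwards of a unique element of $\Gr^W_kH^k_c(U_S)$. Adding this element to $\alpha'$ gives the unique solution. \qed

\subsection{Dilaton classes}\label{dil}
Fix a stable pair $(g,n)$ with $n\geq1$. Let $R$, $V$, $\Phi$ be given by Proposition \ref{artin}, and apply Proposition \ref{const} with $k=4(2g-2+n)$. Write $\Lambda=\Sym(B^*)$ for a purely odd vector space $B$ with coordinates $\theta_i$. For a light marking $x$, let
$$D_x=\sum_i\theta_i\otimes\frac{\partial}{\partial\theta_i}:\Lambda\to B^*\otimes\Lambda\,,$$
where the new factor $B^*$ is labeled by $x$. The $D_x$ are commuting even derivations.

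Let $\psi_x$ be the cotangent class at $x\in S$, and let $\Delta_{xy}$ be the divisor where $x=y$. For a nonempty $T\subset S$, choose $x\in T$ and set
$$\delta_T=\psi_x\prod_{y\in T-x}\Delta_{xy}\ \in H^{2|T|}(\oM_{h,A|S})\,.$$
The class is independent of the choice, and is compatible with pull-back along the maps forgetting light markings outside $T$. For $x\notin T$,
\begin{equation}\label{pdelta}
p_{x*}\delta_{\{x\}}=\chi\,,\qquad p_{x*}\delta_{T\cup x}=\delta_T\,.
\end{equation}
Under a gluing map, $\delta_T$ pulls back to $\delta_T$ if $T$ lies on one factor, and to zero otherwise. On a Losev--Manin factor $\psi_x=0$, so $\delta_T=0$.

Let $\ell_T$ be the polynomial in $f$ and its derivatives obtained by formally expanding $f^{|T|}\big(\prod_{x\in T}D_x\big)\log f$. Thus
\begin{equation}\label{ell}
\ell_{\{x\}}=D_xf\,,\qquad\ell_{T\cup x}=f\,D_x\ell_T-|T|\,\ell_T\,D_xf\,.
\end{equation}
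Define
$$P_{h,A|S}=[\Phi_{h,A}]_\chi\cdot\sum_{\sigma}\ \prod_{T\in\sigma}4\,\ell_T\,\delta_T\,,$$
where $\sigma$ runs over the set partitions of $S$, and $\Phi_{h,A}$ is pulled back from $\oM_{h,A}$. This is an even element of
\begin{equation}\label{space}
H^{\geq2|S|}(\oM_{h,A|S})\otimes(V^*)^{\otimes A}\otimes(B^*)^{\otimes S}\otimes\Lambda\,.
\end{equation}

A system of elements of \eqref{space} {\em satisfies gluing} if its pull-back along each gluing map is the product of the elements on the factors, contracted with $\eta^{-1}\in V\otimes V$. Here, Losev--Manin factors are assigned zero. By axiom (ii) for $\Phi$, the first identity of \eqref{consteq}, and the properties of $\delta_T$, the system $P$ satisfies gluing.

In a partition of $S\cup x$, the marking $x$ is either alone or added to a part of a partition of $S$. By \eqref{pdelta}, \eqref{ell}, and the second identity of \eqref{consteq},
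\begin{equation}\label{pP}
p_{x*}P_{h,A|S\cup x}=f\,D_xP_{h,A|S}+(3\chi-|S|)\,P_{h,A|S}\,D_xf\,.
\end{equation}
If $f$ were invertible, \eqref{pP} would say that $p_{x*}$ acts as $D_x$ on the classes $f^{3\chi-|S|}P_{h,A|S}$. In fact $f$ is nilpotent. However, the exponent is negative only in the range of Lemma \ref{extend}.

\subsection{Removing the denominators}
For an integer $e$, write $\Xi\doteq f^eP$ to mean $\Xi=f^eP$ if $e\geq0$, and $f^{-e}\Xi=P$ if $e\leq0$. We have two rules:
\begin{align}
\Xi_1\doteq f^{e_1}P_1\,,\ \ \Xi_2\doteq f^{e_2}P_2\quad&\Longrightarrow\quad\Xi_1\Xi_2\doteq f^{e_1+e_2}P_1P_2\,,\label{rule1}\\
\Xi\doteq f^eP\quad&\Longrightarrow\quad D_x\Xi\doteq f^{e-1}\,(f\,D_xP+e\,P\,D_xf)\,.\label{rule2}
\end{align}
Rule \eqref{rule1} is clear when the exponents have the same sign. If $e_1\geq0>e_2$, it follows from $\Xi_1\Xi_2=P_1f^{e_1}\Xi_2$ and $f^{-e_2}\Xi_2=P_2$. Rule \eqref{rule2} follows by differentiating $\Xi=f^eP$ when $e\geq1$, and $P=f^{-e}\Xi$ when $e\leq0$.

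\begin{proposition}\label{light}
There is a system of even elements $\Xi_{h,A|S}$ of \eqref{space}, equivariant under bijections of $A$ and of $S$, which satisfies gluing and
\begin{align}
p_{x*}\Xi_{h,A|S}&=D_x\Xi_{h,A|S-x}\,,\label{flat}\\
\Xi_{h,A|S}&\doteq f^{3\chi-|S|}P_{h,A|S}\,.\label{model}
\end{align}
\end{proposition}

\paragraph{Proof.}
We use induction on the dimension of $\oM_{h,A|S}$. Let $e=3\chi-|S|$ and $P=P_{h,A|S}$. For a one-edge graph $\Gamma$, let $\beta_\Gamma$ be the contracted product of the elements $\Xi$ already constructed on the factors. Let $\pi_x=D_x\Xi_{h,A|S-x}$. By induction, gluing for $P$, and \eqref{pP}--\eqref{rule2},
\begin{equation}\label{data}
\beta_\Gamma\doteq f^e\,\xi_\Gamma^*P\,,\qquad\pi_x\doteq f^e\,p_{x*}P\,.
\end{equation}

If $e\geq0$, set $\Xi_{h,A|S}=f^eP$. Then \eqref{data} gives gluing and \eqref{flat}.

Suppose $e<0$. The classes $\beta_\Gamma$ have degrees at least $2|S|$, and the $\pi_x$ have degrees at least $2|S|-2$. For $k\geq2|S|$,
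$$2\dim X_S-k\leq6h-6+2|A|\leq3\chi<|S|\,.$$
We check the other hypotheses of Lemma \ref{extend}.
\begin{enumerate}
\item[$\bullet$] By equivariance on the factors, $\beta_\Gamma$ is invariant under automorphisms. By gluing on the factors, its pull-back to the space of a two-edge graph is the contracted product over the vertices of that graph. This includes the case of a Losev--Manin vertex, where both are zero. So each homogeneous part of $\beta$ lies in $Z^k(S)$.
\item[$\bullet$] The identity $\xi^*\pi_x=p_{x*}\beta$ follows from gluing for $\Xi_{h,A|S-x}$, the Leibniz rule for $D_x$, and \eqref{flat} on the factors.
\item[$\bullet$] Both $p_{y*}\pi_x$ and $p_{x*}\pi_y$ equal $D_xD_y\Xi_{h,A|S-x-y}$.
\end{enumerate}
Apply the lemma in each degree $k\geq2|S|$, coefficient by coefficient. We obtain a unique element $\Xi_{h,A|S}$ of \eqref{space} which satisfies gluing and \eqref{flat}. By uniqueness, it is even and equivariant. By \eqref{data}, the elements $f^{-e}\Xi_{h,A|S}$ and $P$ have the same boundary restrictions and the same push-forwards. They are therefore equal, which is \eqref{model}. \qed

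\subsection{The full CohFT}
Let $\Xi^0$ be the image of $\Xi$ under the homomorphism $\Lambda\to\Q$ which sets all $\theta_i$ to zero. The system $\Xi^0$ has rational coefficients and satisfies gluing. We now pass from light markings to ordinary ones.

Let $E=\Sym^{>0}B$. Since $B$ is odd, $E$ is a finite dimensional nilpotent algebra. The state space of $\Omega$ is
$$V\oplus E\oplus E^*\,,$$
with $\eta$ extended by the natural pairing between $E$ and $E^*$. Up to permutation of the entries, the evaluations are as follows.
\begin{enumerate}
\item[$\bullet$] Suppose the markings in $A$ carry vectors $\mathbf v$ of $V$, and each remaining marking $i$ carries a product $\varepsilon_i=\prod_{x\in S_i}b_x\in E$ with $b_x\in B$. Let $S=\bigsqcup S_i$. If $\chi>0$, set
$$\Omega(\mathbf v,\varepsilon_1,\dots,\varepsilon_s)=\rho^*\,\Xi^0_{h,A|S}\big(\mathbf v,(b_x)_{x\in S}\big)\,.$$
Here $\rho:\oM_{h,|A|+s}\to\oM_{h,A|S}$ makes the last $s$ markings light and repeats the marking $i$ once for each element of $S_i$. If $\chi\leq0$, the evaluation is zero.
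\item[$\bullet$] For $\varepsilon_i\in E$ and $\varepsilon^*\in E^*$, set
$$\Omega_{0,s+1}(\varepsilon_1,\dots,\varepsilon_s,\varepsilon^*)=\eta(\varepsilon_1\cdots\varepsilon_s,\varepsilon^*)\,.$$
All other evaluations with an entry in $E^*$ are zero.
\end{enumerate}
By the equivariance of $\Xi^0$, the first rule is well defined and axiom (i) holds. We check axiom (ii).

\medskip
\noindent{\em The map $r$, with no entry in $E^*$.} Suppose one component has genus $0$ and carries only entries $\varepsilon_i\in E$. It can receive only a vector of $E^*$ at the node, and the contraction inserts the product of its entries on the other component. This agrees with the pull-back, since $\rho$ contracts the component. If there is no such component, only the part of the bi-vector in $V\otimes V$ contributes. For $\chi>0$, the map $\rho$ then commutes with $r$, and the axiom is gluing for $\Xi^0$. For $\chi\leq0$, one of the factors also has $\chi\leq0$, so both sides vanish.

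\medskip
\noindent{\em The map $q$, with no entry in $E^*$.} The part of the bi-vector in $V\otimes V$ gives the pull-back, by gluing for $\Xi^0$ if $\chi>0$, and because both are zero otherwise. The rest of the bi-vector can contribute only in genus 1 with all entries in $E$. Its contribution is a multiple of the supertrace of multiplication by $\varepsilon_1\cdots\varepsilon_s$ on $E$, which is zero by nilpotence.

\medskip
\noindent{\em An entry in $E^*$.} For a nonzero term in the contraction, the component carrying this entry must have genus $0$, and all its other vectors must lie in $E$. This is impossible for $q$. For $r$, the other component receives a vector of $E^*$, so it too has genus $0$ and all its other vectors lie in $E$. Both sides vanish outside this case, and in this case the axiom is the associativity of $E$.

\medskip
Hence $\Omega$ is a finite dimensional CohFT over $\Q$.

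\subsection{Proof of Theorem \ref{main}}
Let $n\geq1$, and let $k=4(2g-2+n)$ as in Section \ref{dil}. By \eqref{model},
$$\Xi_{g,n|\emptyset}=[\Phi_{g,n}]_k\,.$$
Its coefficients lie in $\Lambda^m$, where $m=ck$. Let $v\in V^{\otimes n}$ and $b\in B^{\otimes m}\subset E^{\otimes m}$. For these entries $\rho$ is birational, so $\rho_*\rho^*$ is the identity. Applying \eqref{flat} $m$ times, we find
$$p_*\Omega_{g,n+m}(v,b)=\big\langle D_1\cdots D_m[\Phi_{g,n}(v)]_k\,,\,b\big\rangle\,.$$
Both maps in
$$R\xrightarrow{\ [\ ]_k\ }\Lambda^m\xrightarrow{\ D_1\cdots D_m\ }(B^*)^{\otimes m}$$
are injective, so every linear form $\lambda$ on $R$ is induced by some $b$. The image of $p_*\circ\Omega_{g,n+m}$ thus contains all the classes $\lambda(\Phi_{g,n}(v))$. By Proposition \ref{artin}, it is all of $H^*(\oM_{g,n})$. Lemma \ref{unit} supplies the unit.

The case $n=0$ follows from the case $n=1$, since $p_*:H^*(\oM_{g,1})\to H^*(\oM_g)$ is surjective. \qed

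\end{document}
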